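\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness for Sums of Triangular Numbers]{A Short Proof of the Finiteness Theorem for Sums of Triangular Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kane showed that every set $S$ of positive integers has a finite subset $S_0$ such that any sum $\sum_i b_iT_{x_i}$ of triangular numbers which represents $S_0$ represents all of $S$. We give a short proof which uses neither modular forms nor an asymptotic local-global principle. Apart from Hensel's lemma, we quote only Lagrange's four square theorem and Meyer's theorem on rational zeros of quadratic forms.
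\end{abstract}
\maketitle

\section{Introduction}

Lagrange proved in 1770 that every nonnegative integer is a sum of four squares, and Gauss proved in 1796 that it is also a sum of three triangular numbers $T_x:=x(x+1)/2$. More generally, one may fix positive integers $b_1,\dots,b_k$ and ask which integers are represented by the \emph{sum of triangular numbers}
$$
f_b(x):=\sum_{i=1}^k b_iT_{x_i},\qquad x\in\Z^k.
$$
Since $T_{-1-x}=T_x$, requiring $x_i\geq 0$ would give the same values.

For positive definite quadratic forms with integer matrix, Conway and Schneeberger discovered that representing the positive integers up to $15$ is enough to represent them all. Bhargava \cite{Bhargava} gave a simple proof by the method of escalation, and found that a finite test also exists for every other set of positive integers. The triangular counterpart of the fifteen theorem is the following.

\begin{theorem*}[Bosma--Kane \cite{BosmaKane}]
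A sum of triangular numbers which represents $1$, $2$, $4$, $5$, and $8$ represents all of $\N$.
\end{theorem*}

Our purpose is to give a simpler proof of Kane's finiteness theorem for arbitrary sets \cite[Theorem 1.2]{Kane}.

\begin{theorem}[Kane]\label{main}
Every set $S\subseteq\N$ has a finite subset $S_0$ such that a sum of triangular numbers, with any number of terms, represents $S$ if and only if it represents $S_0$.
\end{theorem}

Kane also computes $S_0$ under Generalized Riemann Hypotheses; we shall be concerned only with its existence. The difficulty is to show that escalation stops. Kane does this by splitting a theta series into an Eisenstein series and a cusp form, and comparing Siegel's formula for the former with coefficient bounds for the latter. The shortest argument we know is that of Kane and Liu \cite[Lemma 2.1]{KaneLiu}, which is written for $S=\N$ and adapts to any $S$. It quotes the asymptotic local-global principle for cosets of lattices, due to Chan and Oh \cite[Theorem 4.9]{ChanOh}. Kr\'asensk\'y and Romeo \cite{KrasenskyRomeo} have recently given an escalation proof for lattices over totally real fields, where the corresponding tool is the theorem of Hsia, Kitaoka, and Kneser \cite{HKK}. The arithmetic proofs of these principles rest on spinor genera and strong approximation.

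We will replace all of this by the following statement, which has a direct proof of about a page.

\begin{theorem}\label{period}
For any positive integers $b_1,\dots,b_{15}$ there is an $M\in\N$ such that $f_b$ represents $n+M$ whenever it represents $n$.
\end{theorem}

The proof uses Lagrange's theorem, the case of Hensel's lemma which says that every element of $1+4p\Z_p$ is the square of a $p$-adic unit \cite[Chapter II, \S3.3]{Serre}, and one classical fact about rational quadratic forms \cite[Chapter IV, \S3.2, Corollary 2]{Serre}.

\begin{theorem*}[Meyer, 1884]
A nondegenerate indefinite quadratic form with rational coefficients in at least five variables has a nontrivial rational zero.
\end{theorem*}

We briefly explain the idea. Moving a vector within a hyperplane orthogonal to it is a device from the arithmetic proof of Tartakowsky's theorem \cite{HKK}; see \cite{KMVY} for a recent account. There one must know quite precisely which integers the hyperplane represents, and this is where spinor genera enter. We ask only that it represent the multiples of \emph{some} integer $q$, which follows at once from the theorems of Meyer and Lagrange when there are eight variables. We then have no control over $q$. The point of our argument is that none is needed, because seven further variables solve the resulting congruence modulo $q$, whatever $q$ may be. The extra variables cost nothing in Theorem \ref{main}.

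\section{Constructing $S_0$}

We first deduce Theorem \ref{main} from Theorem \ref{period}. This is the escalation of \cite{Bhargava} and \cite{Kane}, stopped after fifteen steps.

We regard $b=[b_1,\dots,b_k]$ as an unordered list and write $R(b)$ for the set of values of $f_b$; the empty list has the single value $0$. A list $c$ \emph{extends} $b$ if $c=[b,b']$ for some possibly empty list $b'$. In that case $R(c)=R(b)+R(b')\supseteq R(b)$.

\begin{proof}[Proof of Theorem \ref{main}]
For each list $b$ of length $k\leq 15$ we construct a finite set $S_b\subseteq S$ such that every extension of $b$ which represents $S_b$ represents $S$. The empty list then gives the theorem. We use downward induction on $k$.

Let $k=15$, and take $M$ from Theorem \ref{period}, so that $R(b)+M\subseteq R(b)$. Then $R(c)+M\subseteq R(c)$ for every extension $c$ of $b$. We may therefore let $S_b$ consist of the least element of $S$ in each residue class modulo $M$ which meets $S$.

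Let $k<15$. If $S\subseteq R(b)$, take $S_b=\emptyset$. Otherwise choose $s\in S\setminus R(b)$ and put
$$
S_b:=\{s\}\cup\bigcup_{j=1}^{s}S_{[b,j]}.
$$
Suppose that $c=[b,b']$ represents $S_b$. Its representation of $s$ must contain a nonzero term $jT_x$ with $j$ in $b'$, and then $j\leq s$. Thus $c$ extends $[b,j]$ and represents $S_{[b,j]}$, so it represents $S$.
\end{proof}

\begin{remark}
The existence of a unique smallest $S_0$ follows as in \cite{Kane}. Call the least element of $S$ which a sum fails to represent its \emph{truant}. A sum which represents the truants of all sums has no truant itself, and so represents $S$. Conversely, if $s$ is the truant of $f_b$, append to $b$ three copies of $s+1$ and one each of $s+2,\dots,2s+1$. The values up to $s$ are unchanged, and by Gauss's theorem every larger integer is now a value. The new sum misses only $s$ from $S$, so $s$ lies in every valid $S_0$. Hence the set of all truants is the smallest $S_0$.
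\end{remark}

\section{Existence of $M$}

Put $Q_b(z):=\sum_{i=1}^k b_iz_i^2$. We call a vector \emph{odd} if all of its coordinates are odd, and write $V(b)$ for the set of values of $Q_b$ at odd vectors of $\Z^k$. Since $8T_x+1=(2x+1)^2$, we have
\begin{equation}\label{odd}
n\in R(b)\iff 8n+b_1+\dots+b_k\in V(b).
\end{equation}
We need two lemmas, both proved by standard arguments.

\begin{lemma}\label{multiples}
Let $L$ be a subgroup of $\Z^k$ of rank $7$. Then there is an $m\in\N$ such that $Q_b(L)$ contains every nonnegative multiple of $m$.
\end{lemma}

\begin{proof}
Let $U$ be the rational span of $L$. Every subspace $W\subseteq U$ of dimension at least $4$ contains a vector $e$ with $Q_b(e)=1$. Indeed, by Meyer's theorem $Q_b(w)=t^2$ has a nontrivial solution with $w\in W$ and $t$ rational. As $Q_b$ is positive definite, $t\neq0$, and we take $e=w/t$.

Applying this to $U$ and then to successive orthogonal complements in $U$, of dimensions $6$, $5$, and $4$, we obtain $e_1,\dots,e_4\in U$ which are orthonormal for $Q_b$. Choose $d\in\N$ with all $de_i\in L$. Then
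$$
Q_b(t_1de_1+\dots+t_4de_4)=d^2(t_1^2+\dots+t_4^2),
$$
so $m=d^2$ works by Lagrange's theorem.
\end{proof}

In the second lemma, what matters is that $D$ does not depend on $q$.

\begin{lemma}\label{local}
For each list $a$ of length $7$ there is a $D\in\N$ with the following property. If $A\in V(a)$ and $B$ is an integer with $B\equiv A\pmod D$, then for every $q\in\N$ some element of $V(a)$ is congruent to $B$ modulo $q$.
\end{lemma}

\begin{proof}
Take $m$ from Lemma \ref{multiples} for $Q_a$ and $L=\Z^7$. Replacing $m$ by a multiple, we may assume that $2a_1\mid m$. We show that $D=4m$ works.

Write $A=Q_a(z)$ with $z$ odd. By the Chinese remainder theorem, it is enough to find, for each prime $p\mid 2q$, a vector $w\in\Z_p^7$ with $Q_a(w)\equiv B\pmod{q\Z_p}$, where $w$ must be odd if $p=2$.

Suppose first that $a_iz_i^2\notin m\Z_p$ for some $i$. For $p=2$ this always holds with $i=1$. Then $m/(a_iz_i^2)\in p\Z_p$, so
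$$
1+\frac{B-A}{a_iz_i^2}\in 1+4p\Z_p,
$$
and this number is $u^2$ for some unit $u\in\Z_p$. Let $w$ be $z$ with $z_i$ replaced by $uz_i$. Then $Q_a(w)=A+(u^2-1)a_iz_i^2=B$, and $w$ is odd if $p=2$.

Otherwise $p$ is odd and $A\in m\Z_p$, whence $B\in m\Z_p$. Thus $B$ is congruent modulo $q\Z_p$ to a nonnegative integer multiple of $m$, which is a value of $Q_a$ on $\Z^7$ by the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{period}]
Split $b=[a,c]$, where $a$ has length $7$ and $c$ has length $8$, so that $V(b)=V(a)+V(c)$. Take $D$ from Lemma \ref{local} for $a$. We claim that if $N\in V(b)$, then $V(b)$ contains every sufficiently large $N'\equiv N\pmod D$.

Write $N=A+C$, where $A\in V(a)$ and $C=Q_c(v)$ with $v$ odd. The group
$$
L:=\Big\{y\in(2\Z)^8:\ \sum_{i=1}^8c_iv_iy_i=0\Big\}
$$
has rank $7$. For $y\in L$ the vector $v+y$ is odd, and $Q_c(v+y)=C+Q_c(y)$. Hence Lemma \ref{multiples} gives a $q\in\N$ such that
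\begin{equation}\label{progression}
C+qt\in V(c)\qquad\text{for all integers } t\geq0.
\end{equation}
Choose a finite set $F\subseteq V(a)$ which meets every residue class modulo $q$ that $V(a)$ meets. If $N'\equiv N\pmod D$, then $N'-C\equiv A\pmod D$, so Lemma \ref{local} allows us to write
$$
N'=A'+(C+qt)\qquad\text{with } A'\in F,\ t\in\Z.
$$
When $N'\geq C+\max F$ we have $t\geq0$, and then $N'\in V(b)$ by \eqref{progression}. This proves the claim.

Apply the claim to one $N$ from each of the finitely many classes modulo $D$ which meet $V(b)$. We obtain a positive multiple $M$ of $D$ such that $V(b)$ contains every integer greater than $M$ in these classes. The elements of $V(b)$ are positive, so $V(b)+8M\subseteq V(b)$. By \eqref{odd}, this says that $R(b)+M\subseteq R(b)$.
\end{proof}

\begin{remark}
We have not tried to reduce the number fifteen, but Theorem \ref{period} is false with four terms. Let $b=[1,1,7,7]$. Since $-1$ is not a square modulo $7$, the condition $49\mid Q_b(z)$ forces $7$ to divide every $z_i$. An odd solution of $Q_b(z)=8\cdot49^j$ would therefore descend to an odd solution of $Q_b(z)=8$, and there is none. So $f_b$ misses $49^j-2$ for every $j\geq1$.

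On the other hand, $R(b)$ meets every residue class to every modulus. Indeed, $T_x$ takes all values in $\Z_2$, while for odd $p$ a sum of two squares takes all unit values in $\Z_p$, so that $Q_b$ takes all values in $\Z_p$. If $M$ existed, $f_b$ would thus miss only finitely many positive integers. The example also shows that the description in \cite[Section 2]{Kane} of the integers missed by a sum of four terms needs a proviso at anisotropic primes. This issue does not arise in the proof above.
\end{remark}

\end{document}
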